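\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The argmin process of Brownian motion: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_t$ be the position of the minimum of Brownian motion in the window $[t,t+1]$, measured from the left end. Pitman and Tang showed that $(\alpha_t;\,t\ge0)$ is a Feller Markov process, and found its transition kernel. We give a short proof of their theorem from the reflection principle and the strong Markov property. The Markov property comes from cutting the time axis at finitely many fixed points. The kernel comes from comparing two independent exponential variables. The proof uses no meanders, excursions or jump rates, and requires no integral to be evaluated.
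\end{abstract}

\section{Introduction and main result}

Let $(B_t;\,t\ge0)$ be Brownian motion started at $0$. For $0\le a<b$, write $\tau(a,b)$ for the last time at which $B$ attains its minimum on $[a,b]$. The subject of this note is the \emph{argmin process}
\[
\alpha_t:=\tau(t,t+1)-t\quad\text{for }t\ge0 .
\]
It is stationary, because the increments of $B$ are. By L\'evy's arcsine law, $\tau(a,b)$ has density
\[
f_{a,b}(u):=\frac{1_{\{a<u<b\}}}{\pi\sqrt{(u-a)(b-u)}},
\]
so each $\alpha_t$ has density $f:=f_{0,1}$. Put $\tau_t:=t+\alpha_t$, and let $\mathcal G_t$ be the $\sigma$-field generated by $\tau_t$ and the stopped path $(B_{s\wedge\tau_t};\,s\ge0)$. We prove the following result of Pitman and Tang.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3.2]{PT}}]\label{main}
Relative to $(\mathcal G_t)_{t\ge0}$, and hence to its own filtration, $(\alpha_t;\,t\ge0)$ is a time-homogeneous Markov process on $[0,1]$. It has the Feller transition semigroup
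\begin{equation}\label{Q}
Q_t(x,dy)=
\begin{cases}
\dfrac{dy}{\pi\sqrt{y(1-y)}} & \text{for } 0\le x\le 1<t,\\[12pt]
\sqrt{\dfrac{1-x}{1-x+t}}\;\delta_{x-t}(dy)+\dfrac{\sqrt{(y+t-1)^+}}{\pi(y+t-x)\sqrt{1-y}}\,dy & \text{for } 0<t\le x\le1,\\[14pt]
\dfrac{\sqrt{(1-x)(t-x)}+\sqrt{y(y+t-1)^+}}{\pi(y+t-x)\sqrt{y(1-y)}}\,dy & \text{for } 0\le x<t\le1 .
\end{cases}
\end{equation}
\end{theorem}

The densities are on $0<y<1$, and are read as $0$ where their numerators vanish. By a Feller semigroup we mean probability kernels on $[0,1]$ that satisfy $Q_{s+t}=Q_sQ_t$, map $C[0,1]$ into itself, and have $\|Q_tg-g\|_\infty\to0$ as $t\downarrow0$ for each $g\in C[0,1]$.

The proof in \cite{PT} starts from Denisov's decomposition \cite{Denisov} of a Brownian path into two meanders. To reach \eqref{Q}, it finds the rate at which $\alpha$ jumps to $1$ and conditions on the first such jump. It then solves the resulting equation at $t=1$ for the kernel started from $0$, and evaluates the integrals that arise.

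We obtain the two-time law directly. The overall minimum on $[0,1+t]$ lies in the overlap of the windows $[0,1]$ and $[t,1+t]$, to the left of it, or to the right of it. These three cases give the atom in \eqref{Q} and the two square roots in the last numerator.

The closest earlier work on this computation is that of Leuridan \cite[Sections 2 and 3]{Leuridan}. He found the correlation functions of Brownian extrema of a given length, which amounts to finding the density in \eqref{Q} on the diagonal $y=x$. The form of Lemma \ref{one} below and the comparison of exponentials in Lemma \ref{two} are taken from his paper. When neither extremum lies in the overlap, he works with three intervals and computes a joint Laplace transform. Splitting according to the overall minimum removes that step, since two intervals then always suffice.

For the Markov property we keep the observation of \cite{PT} that the past and the future of $\alpha$ are read from opposite sides of $\tau_t$. The conditional independence of the two sides is part of Denisov's theorem. We prove it directly, by the product-event argument familiar from random walks \cite[Section XII.8]{Feller}, and never need the law of either side.

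\medskip
\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item Section \ref{tools} describes the minimum of $B$ on one interval, and on two adjacent intervals.
\item Section \ref{argmin} deduces Theorem \ref{main} from these descriptions.
\end{itemize}

\section{Background and tools}\label{tools}

Section \ref{s21} recalls a classical formula, and Section \ref{s22} draws from it the identity behind \eqref{Q}. Throughout, the heights of the two ends of $[a,b]$ above the minimum are denoted by
\[
L(a,b):=B_a-B_{\tau(a,b)}\quad\text{and}\quad R(a,b):=B_b-B_{\tau(a,b)} .
\]

\subsection{The minimum on one interval}\label{s21}

The next lemma goes back to L\'evy \cite{Levy}; see also \cite[Section 2.8]{KS}. We recall the standard argument, so that nothing beyond the reflection principle and the strong Markov property is assumed.

\begin{lemma}\label{one}
Almost surely, $B$ attains its minimum on $[a,b]$ only once. The time $\tau(a,b)$ has density $f_{a,b}$. Given $\tau(a,b)=u$, the variables $L(a,b)^2$ and $R(a,b)^2$ are independent and exponential, with means $2(u-a)$ and $2(b-u)$.
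\end{lemma}

\begin{proof}
Take $[a,b]=[0,T]$, and write $L,R$ for the two heights. Let $H_z$ be the first hitting time of $-z$, and put $p_u(z):=z(2\pi u^3)^{-1/2}e^{-z^2/2u}$. By the reflection principle, $H_z$ has density $u\mapsto p_u(z)$, and $(L,R)$ has density $2p_T(l+r)$ for $l,r>0$. By the strong Markov property at $H_z$, the triple $(H_z,L,R)$ has on $\{L>z\}$ the density
\[
2p_u(z)\,p_{T-u}(l-z+r)\quad\text{for }0<u<T,\ l>z,\ r>0 .
\]
Let $l_n:=\lfloor nl\rfloor/n$, and define $L_n$ likewise. Taking $z=1/n,2/n,\dots$ shows that $(H_{L_n},L,R)$ has on $\{L>1/n\}$ the density $2p_u(l_n)p_{T-u}(l-l_n+r)$. As $n\to\infty$, this converges to the probability density
\begin{equation}\label{triple}
2p_u(l)\,p_{T-u}(r)=f_{0,T}(u)\cdot\frac lu\,e^{-l^2/2u}\cdot\frac{r}{T-u}\,e^{-r^2/2(T-u)} .
\end{equation}
Also $H_{L_n}\to H_L$ by path continuity. So by Scheff\'e's lemma, \eqref{triple} is the density of $(H_L,L,R)$.

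Finally, $H_L\le\tau(0,T)$ are the first and last times of the minimum. By time reversal, $\tau(0,T)$ has the law of $T-H_L$, which by symmetry of $f_{0,T}$ is the law of $H_L$. Hence $H_L=\tau(0,T)$ almost surely, and \eqref{triple} is the stated law.
\end{proof}

\subsection{The minima on two adjacent intervals}\label{s22}

\begin{lemma}\label{two}
Let $0\le a<b<c$. The times $U:=\tau(a,b)$ and $V:=\tau(b,c)$ are independent, and
\[
\mathbb P(B_U<B_V\mid U,V)=\frac{b-U}{V-U},\qquad
\mathbb P(B_V<B_U\mid U,V)=\frac{V-b}{V-U}.
\]
\end{lemma}

\begin{proof}
The increments on $[a,b]$ and on $[b,c]$ are independent. So by Lemma \ref{one}, given $(U,V)$, the variables $(B_b-B_U)^2$ and $(B_b-B_V)^2$ are independent exponentials with means $2(b-U)$ and $2(V-b)$. The lower minimum corresponds to the larger of these variables. Each of two independent exponentials is the larger one with probability proportional to its mean.
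\end{proof}

\section{The argmin process}\label{argmin}

We treat the Markov property in Section \ref{s31}, the kernel in Section \ref{s32}, and the Feller property in Section \ref{s33}, where the proof of Theorem \ref{main} is completed.

\subsection{Markov property}\label{s31}

\begin{lemma}\label{split}
Let $\tau:=\tau(a,b)$. Given $\tau$, the processes
\[
B^-:=(B_{s\wedge\tau}-B_\tau;\,s\ge0)\quad\text{and}\quad B^+:=(B_{s\vee\tau}-B_\tau;\,s\ge0)
\]
are independent.
\end{lemma}

\begin{proof}
It suffices to consider their restrictions to a finite set of times $F$ containing $a$ and $b$. Since $\tau\notin F$ almost surely, we may work on the event $E:=\{c<\tau<d\}$, where $c<d$ are consecutive points of $F$ in $[a,b]$. Put $S:=\tau(c,d)$ and
\begin{align*}
X_s&:=B_s-B_S=(B_s-B_c)+L(c,d)\quad\text{for }0\le s\le c,\\
Y_s&:=B_s-B_S=(B_s-B_d)+R(c,d)\quad\text{for }s\ge d .
\end{align*}
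The increments of $B$ on $[0,c]$, $[c,d]$ and $[d,\infty)$ are independent. So by Lemma \ref{one}, $X$ and $Y$ are independent given $S$. Up to a null set,
\[
E=\{X>0\text{ on }[a,c]\}\cap\{Y>0\text{ on }[d,b]\},
\]
and $\tau=S$ on $E$. Thus for almost every $u\in(c,d)$, the law of $(X,Y)$ given $\tau=u$ is their law given $S=u$, further conditioned on a product set. A product law conditioned on a product set is again a product law.

On $E$, the process $B^-$ equals $X$ on $F\cap[0,c]$ and vanishes on the rest of $F$. Likewise $B^+$ equals $Y$ on $F\cap[d,\infty)$ and vanishes on the rest of $F$. The lemma follows.
\end{proof}

\begin{proposition}\label{markov}
The family $(\mathcal G_t)_{t\ge0}$ is a filtration. For $0\le s\le t$ and bounded Borel $g$,
\[
\mathbb E[g(\alpha_t)\mid\mathcal G_s]=\mathbb E[g(\alpha_t)\mid\alpha_s].
\]
\end{proposition}

\begin{proof}
First, $\tau_s\le\tau_t$. Otherwise both times would lie in both windows, and $\tau_s$ would be a minimizer on $[t,t+1]$ later than $\tau_t$. It follows that
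\begin{itemize}
\item $\tau_s$ is the last minimizer of $B$ on $[s,(s+1)\wedge\tau_t]$;
\item $\tau_t$ is the last minimizer of $B$ on $[t\vee\tau_s,t+1]$.
\end{itemize}
The first fact gives $\mathcal G_s\subset\mathcal G_t$. Now define $B^\pm$ with $\tau=\tau_s$. By the second fact, $\alpha_t$ is a function of $(\tau_s,B^+)$, whereas $\mathcal G_s=\sigma(\tau_s,B^-)$ because $B_0=0$. Apply Lemma \ref{split}.
\end{proof}

\subsection{Transition kernel}\label{s32}

For $0<t\le1$, the last two lines of \eqref{Q} combine into
\begin{equation}\label{Q2}
Q_t(x,dy)=1_{\{t\le x\}}\sqrt{\frac{1-x}{1-x+t}}\;\delta_{x-t}(dy)+\frac{k_t(x,y)}{y+t-x}\,f(y)\,dy,
\end{equation}
where
\[
k_t(x,y):=\sqrt{(1-x)(t-x)^+}+\sqrt{y(y+t-1)^+}.
\]
At $t=1$ the atom vanishes and $k_1(x,y)=y+1-x$. So $Q_t(x,dy)=f(y)\,dy$ for all $t\ge1$ and all $x$.

\begin{proposition}\label{kernel}
For every $t>0$,
\[
\mathbb P(\alpha_0\in dx,\ \alpha_t\in dy)=f(x)\,dx\;Q_t(x,dy).
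\]
\end{proposition}

\begin{proof}
For $t\ge1$, the variables $\alpha_0$ and $\alpha_t$ depend on increments over non-overlapping intervals, so they are independent. Let $0<t<1$. We split the law of $(\alpha_0,\alpha_t)$ according to the position of $W:=\tau(0,1+t)$, which almost surely is the unique minimizer on $[0,1+t]$ and differs from $t$ and $1$.

\smallskip
\noindent\textbf{Case 1: $t<W<1$.} Here $\tau_0=\tau_t=W$. The contribution is
\[
1_{\{t<x<1\}}f_{0,1+t}(x)\,dx\;\delta_{x-t}(dy)
=f(x)\,dx\;1_{\{t<x\}}\sqrt{\frac{1-x}{1-x+t}}\;\delta_{x-t}(dy).
\]

\noindent\textbf{Case 2: $W<t$.} This is the event that the minimum on $[0,t]$ is lower than the minimum on $[t,1+t]$. On it, $(\tau_0,\tau_t)=(\tau(0,t),\tau(t,1+t))$. By Lemma \ref{two} with cut point $t$, the contribution has density
\[
f_{0,t}(x)\,f_{t,1+t}(y+t)\,\frac{t-x}{y+t-x}
=f(x)\,\frac{\sqrt{(1-x)(t-x)^+}}{y+t-x}\,f(y).
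\]

\noindent\textbf{Case 3: $W>1$.} This is the event that the minimum on $[1,1+t]$ is lower than the minimum on $[0,1]$. On it, $(\tau_0,\tau_t)=(\tau(0,1),\tau(1,1+t))$. By Lemma \ref{two} with cut point $1$, the contribution has density
\[
f_{0,1}(x)\,f_{1,1+t}(y+t)\,\frac{y+t-1}{y+t-x}
=f(x)\,\frac{\sqrt{y(y+t-1)^+}}{y+t-x}\,f(y).
\]
The three contributions add up to $f(x)\,dx$ times \eqref{Q2}.
\end{proof}

\subsection{Feller property}\label{s33}

\begin{proposition}\label{feller}
For all $t>0$ and $x\in[0,1]$, $Q_t(x,\cdot)$ is a probability measure. If $g\in C[0,1]$, then $Q_tg\in C[0,1]$, and $\|Q_tg-g\|_\infty\to0$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
Only $0<t<1$ needs attention. By Proposition \ref{kernel}, the total mass of $Q_t(x,\cdot)$ is $1$ for almost every $x$. For $x<t$, the density in \eqref{Q2} is at most $2f(y)/(t-x)$. For $x\ge t$, it is at most its value at $x=1$, which is $f_{1-t,1}(y)$. By dominated convergence, the total mass is continuous on each of $[0,t)$ and $[t,1]$. So it is $1$ for every $x$.

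Let $g$ be Lipschitz with constant $C$, and put $x_t:=(x-t)^+$. The total mass is $1$, and the atom, if any, is at $x_t$. Therefore
\[
Q_tg(x)=g(x_t)+\int_0^1\frac{g(y)-g(x_t)}{y+t-x}\,k_t(x,y)\,f(y)\,dy,
\]
where the integrand is $0$ if $k_t(x,y)=0$. If $k_t(x,y)>0$, then $x<t$ or $y+t>1$. In either case $0<y-x_t\le y+t-x$, so the fraction is at most $C$ in absolute value. Since $k_t$ is continuous and $0\le k_t\le2\sqrt t$, the integrand is continuous in $x$ and dominated by $2C\sqrt t\,f(y)$. Hence $Q_tg$ is continuous, and
\[
\|Q_tg-g\|_\infty\le C\,(t+2\sqrt t).
\]
Both conclusions extend to $C[0,1]$, because Lipschitz functions are dense and each $Q_t$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{markov} and \ref{kernel} and stationarity,
\[
\mathbb E[g(\alpha_{s+t})\mid\mathcal G_s]=Q_tg(\alpha_s)\quad\text{a.s.}
\]
for all $s\ge0$, $t>0$ and bounded Borel $g$. In view of Proposition \ref{feller}, only the semigroup identity remains. For $s,t>0$ and $g\in C[0,1]$, conditioning on $\mathcal G_s$ and then on $\mathcal G_0$ gives $Q_{s+t}g(\alpha_0)=Q_sQ_tg(\alpha_0)$ almost surely. Both functions are continuous, and the law of $\alpha_0$ has support $[0,1]$. So $Q_{s+t}g=Q_sQ_tg$ everywhere on $[0,1]$.
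\end{proof}

\end{document}
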